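\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bv}{\mathbf v}
\newcommand{\bH}{\mathbf H}
\newcommand{\su}{\mathsf u}
\newcommand{\sn}{\mathsf n}
\newcommand{\se}{\mathsf e}
\newcommand{\sv}{\mathsf v}
\newcommand{\sy}{\mathsf y}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sW}{\mathsf W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
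\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\V}{\mathbb V}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp threshold for MHD Couette flow]{The Sharp Stability Threshold of Two-Dimensional\\ MHD Couette Flow with Unequal Vertical Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible MHD system on $\mathbb T\times\mathbb R$, with vertical viscosity $\nu$ and vertical magnetic diffusivity $\mu$, near Couette flow in a horizontal magnetic field of any nonzero strength. We show that the Sobolev stability threshold is $\max\{\mu,\nu\}^{1/6}$, whenever the smaller coefficient is bounded below by a fixed power of the larger one. Sufficiently regular perturbations of size $\varepsilon_0\max\{\mu,\nu\}^{1/6}$ give global solutions with enhanced dissipation and inviscid damping. For every smaller exponent, and in every Sobolev space, a chain of echoes destroys the inviscid damping estimate. The sizes reached before were $\min\{\mu,\nu\}^{1/2}$ for this system and $\min\{\mu,\nu\}^{1/3}$ with full dissipation.

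\medskip
\noindent\textsc{Keywords.} Couette flow; magnetohydrodynamics; sharp threshold; echoes
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and recent studies}
We study the system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\bv+\bv\cdot\nabla\bv-\nu\p_y^2\bv+\nabla P=\bH\cdot\nabla\bH,\\
&\p_t\bH+\bv\cdot\nabla\bH-\mu\p_y^2\bH=\bH\cdot\nabla\bv,\\
&\dv\bv=\dv\bH=0,
\end{aligned}\right.\qquad (x,y)\in\mathbb T\times\mathbb R,
\end{equation}
with $\mu,\nu\in(0,1]$. Given $\beta\neq0$, we write
\[
\bv=(y,0)+u,\quad \bH=(\beta,0)+b,\quad z=(u,b),\quad
\kappa=\min\{\mu,\nu\},\quad \s=\max\{\mu,\nu\}.
\]
The threshold problem, in the form given in \cite{BGM}, asks how large $z(0)$ may be if the solution is to keep the damping properties of the linearized flow. For the Navier--Stokes equations on $\mathbb T\times\mathbb R$, Sobolev data of size $\nu^{1/2}$ were treated in \cite{BVW}, and of size $\nu^{1/3}$ in \cite{MZ}. The closest results for two-dimensional MHD are as follows.

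\begin{itemize}
\item \textbf{Full dissipation.} When $\mu=\nu$, Dolce \cite{D} obtained the exponent $2/3$. The exponent $1/2$ is due to Wang and Zhang \cite{WZ} and to Jin, Ren and Wei \cite{JRW}. These papers also treat unequal coefficients. Knobel \cite{K2} reached the size $\kappa^{1/3}$, up to a logarithm, for $\kappa\ge\s^3$. Wu, Yu and Zhu \cite{WYZ} reached $\kappa^{1/3}$ in $H^N$, $N>10$, when $|\beta|\ge(\mu+\nu)/(3\sqrt{\mu\nu})$. For $\mu\ll\nu^3$ the magnetic field undergoes norm inflation \cite{K1}.

\item \textbf{Partial or no dissipation.} Horizontal magnetic diffusion is studied in \cite{KZ}. Ideal Gevrey perturbations of size $\e$ are followed up to times of order $\e^{-1}$ in \cite{K3}. For \eqref{mhd}, Liang, Wu and Zhai \cite[Theorem 1.2]{LWZ} proved stability at the size $\kappa^{1/2}$ in $H^N$, $N\ge4$. They assume that $|\beta|>7\pi+1$ and that $6(\mu+\nu)/(|\beta|\sqrt{\mu\nu})$ stays below a constant less than one.
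\end{itemize}

\subsection{Main results}
Let $f_0$ be the average of $f$ in $x$, let $f_{\neq}=f-f_0$, and let $z^i=(u^i,b^i)$.

\begin{theorem}[Nonlinear stability]\label{thm1}
For every $A\ge1$ there is an integer $N=N(A)$ with the following property. Given $\beta\ne0$ and $c_0\in(0,1]$, there are $\varepsilon_0,c,C>0$ such that, if
\begin{equation}\label{small}
\kappa\ge c_0\s^A,\qquad \|z(0)\|_{H^N}\le\varepsilon_0\,\s^{1/6},
\end{equation}
and the data are divergence free, then \eqref{mhd} has a unique global solution with $z\in C([0,\infty);H^N)$. For all $t\ge0$,
\begin{align}
\|z(t)\|_{L^2}&\le C\s^{1/6},\label{bound}\\
\|z_{\neq}(t)\|_{L^2}+\jb t\|z^2(t)\|_{L^2}
&\le C\s^{1/6}\bigl(e^{-\s t^3/10}+\kappa\,e^{-c\kappa^{1/3}t}\bigr).\label{damp}
\end{align}
\end{theorem}

\begin{theorem}[Optimality]\label{thm2}
Let $\beta\ne0$, $A\ge1$, $N\in\mathbb N$ and $\vartheta>0$. If $\s$ is small enough and $\kappa\ge\s^A$, there are a time $t_*\in[\s^{-1/3+\vartheta},\s^{-1/3}]$ and a smooth solution of \eqref{mhd} on $[0,t_*]$ such that
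\[
\|z(0)\|_{H^N}\le\s^{1/6-\vartheta},\qquad \|z^2(t_*)\|_{L^2}\ge\s^{1/6+\vartheta}.
\]
\end{theorem}

\begin{remark}
The parameter range of \cite{LWZ} lies in the case $A=1$. There Theorem~\ref{thm1} lowers the exponent from $1/2$ to $1/6$ and removes both conditions on $\beta$. When $\kappa=\s^A$, the admissible size is $\kappa^{1/(6A)}$.
\end{remark}

\begin{remark}
The solutions of Theorem~\ref{thm2} satisfy $t_*\|z^2(t_*)\|_{L^2}\ge\s^{-1/6+2\vartheta}$. So for any exponent below $1/6$ in \eqref{small}, the left side of \eqref{damp} is not even bounded uniformly in $\s$. This is the sense in which the threshold is sharp. We do not claim that these solutions fail to relax later.
\end{remark}

\begin{remark}
The index $N(A)$ is large, and we say nothing new about $N=4$. Unlike \cite{LWZ,WYZ}, we do not assert a uniform $H^N$ bound in the coordinates $(x-ty,y)$. We also do not treat the case where $\kappa$ is smaller than every power of $\s$.
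\end{remark}

\subsection{Strategy of the proofs}\

\step{Flux coordinates.} We take the magnetic flux as the vertical coordinate, as in the von Mises transformation of boundary layer theory. This removes the vertical transport behind the usual echoes. What remains is a Hamiltonian system with a flat incompressibility constraint. Its leading part is a one-dimensional system in which only Alfv\'en waves of opposite directions interact.

\step{The exponent $1/6$.} For waves of size $\e$, these interactions oscillate and can be removed by cubic corrections of the energy. Such a correction was used for MHD Couette flow in \cite{WYZ}. In flux coordinates it leaves a growth rate $\e^2$. The waves are damped at time $\s^{-1/3}$, because they exchange kinetic and magnetic energy. This leads to the condition $\e^2\s^{-1/3}\ls1$.

\step{Approximate and exact solutions.} For both theorems we build an accurate approximate solution and show that the exact one follows it, in the spirit of \cite{G}. The main step is a linearized estimate with growth rate $\e^2$ at all frequencies. For oscillating modes we use a version of the wave action \cite{BG}. For overdamped modes we use an Agmon-type weight in frequency.

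\step{Echoes.} A wave passing its critical time changes the mean flow by a relative amount $\e$. Over a time $T$, this mean flow creates a new wave of relative size $\e T$. Iterating gives Theorem~\ref{thm2} when $\e^2T\gg1$. Echo chains for the Euler equations were analysed in \cite{BM,DM}.

\subsection{Organization of the paper}
Section~\ref{s2} treats short and long times and introduces the flux coordinates. Section~\ref{s3} compares exact and approximate solutions. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{s4} and~\ref{s5}.

\subsection*{Notation}
By the symmetry $\bH\mapsto-\bH$ we take $\beta>0$. Constants never depend on $\mu,\nu,t$, and $\|\cdot\|$ is the $L^2$ norm. The Fourier variables are $(k,\xi)$. For $k\ne0$ we set
\[
s=\xi/k,\qquad d=\jb s^{-1},\qquad \tau=(-s,1)d,\qquad \sn=(1,s)d.
\]
For $k=0$ we set $d=0$, $\tau=(1,0)$, $\sn=(0,-1)$ and $\p_x^{-1}=0$. Symbols are identified with Fourier multipliers. We write $D=\p_t+y\p_x$ and $\Gamma=\p_y+t\p_x$, and keep this notation when the flux coordinate $w$ replaces $y$. For an operator $T$ we put $\dot T=[D,T]$. Thus $\dot\Gamma=0$, $\dot s=-1$ and $\dot\tau=d^2\sn$.

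\section{Preliminary lemmas}\label{s2}

We use the standard local theory recalled in \cite[Section 4.2]{LWZ}. For $n\ge4$, divergence-free $H^n$ data give a unique solution, which continues as long as $\int\|\nabla z\|_{L^\infty}dt$ is finite, and
\begin{equation}\label{en}
\frac d{dt}\|z\|_{H^n}^2+\kappa\|\p_yz\|_{H^n}^2\ls(1+\|\nabla z\|_{L^\infty})\|z\|_{H^n}^2.
\end{equation}

\subsection{Short times}
Write $(\hat u,\hat b)=(\mathfrak u\tau,\mathfrak b\tau)$ and $\alpha=\tau_1\tau_2$. Along $\dot\xi=-k$, the linearized equations are
\[
\dot{\mathfrak u}=i\beta k\mathfrak b-(\alpha+\nu\xi^2)\mathfrak u,\qquad
\dot{\mathfrak b}=i\beta k\mathfrak u+(\alpha-\mu\xi^2)\mathfrak b.
\]
We use a truncation of the adapted velocity of \cite{K1}. For $k\neq0$ let $\tilde\alpha=\alpha\jb{\s^{1/3}s}^{-2}$, $\alpha'=\alpha-\tilde\alpha$ and $\mathfrak p=\mathfrak u+\tilde\alpha\mathfrak b/(i\beta k)$. Then
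\[
\dot{\mathfrak b}=i\beta k\mathfrak p+(\alpha'-\mu\xi^2)\mathfrak b,\qquad
\dot{\mathfrak p}=i\beta k\mathfrak b-(\alpha'+\nu\xi^2)\mathfrak p
+\frac{\dot{\tilde\alpha}+\tilde\alpha(\alpha+\alpha')+(\nu-\mu)\xi^2\tilde\alpha}{i\beta k}\mathfrak b.
\]
Put $d_\s=\s^{1/3}\jb{\s^{1/3}s}^{-1}$, and define $d_\kappa$ in the same way. We have $|\alpha'|\le d_\s$ and $|\xi^2\alpha/k|\le|\xi|$. Absorbing the term with $\nu-\mu$ into the stronger dissipation, we find that $Q=|\mathfrak p|^2+|\mathfrak b|^2$ satisfies
\begin{equation}\label{Q}
\dot Q\le\bigl(-\kappa\xi^2+2d_\s+C_0|k|^{-1}d^2+C_0\s^{-1/3}d_\s^2\bigr)Q.
\end{equation}
As a Hermitian form in $(\mathfrak u,\mathfrak b)$, $Q$ is equivalent to the identity, and $Q-I=O(d/|k|)$. For $k=0$ we take $Q=I$.

\begin{lemma}\label{short}
Let $N\ge4$, $\|z(0)\|_{H^N}\le\e\le\s^{1/6}$ and $T_0=\s^{-1/20}$. For small $\s$, the solution exists on $[0,T_0]$ and satisfies $\sum_{i+j\le N}\|\p_x^i\Gamma^jz\|\ls\e$ there.
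\end{lemma}

\begin{proof}
Define a multiplier of the type used in \cite{BGM,BVW} by $m|_{t=0}=1$ and
\[
\dot m=-C_0|k|^{-1}d^2\mathbf 1_{\{0<|k|\le T_0,\,|s|\le T_0\}}m.
\]
Then $m\approx1$, and for $t\le T_0$ we have $m=1$ unless $|k|\le T_0$ and $|s|\le2T_0$. Hence $|mQ-I|\ls T_0^2/|(k,\xi)|$.

Let $\cE$ be the sum of the forms $mQ$ evaluated on $\p_x^i\Gamma^jz$, $i+j\le N$. By \eqref{Q}, the linear terms contribute at most $C\cE/T_0$ to $\cE'$. The nonlinear terms paired with $I$ give $C\jb t\cE^{3/2}$, by the usual cancellation. Paired with $mQ-I$ they give $CT_0^2\cE^{3/2}$, since they are in divergence form. As $T_0^3\e\ll1$, the lemma follows.
\end{proof}

\subsection{Polynomial bounds for high norms}

\begin{lemma}\label{high}
Let $n\ge8$ and $p>0$. Suppose that $\|z(t_a)\|_{H^n}\ls\kappa^{-p}$ and that $\|z\|_{H^7}\ls\kappa^{-p}$ on $[t_a,t_b]$. Suppose also that one of the following holds on this interval:
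\[
\text{\rm(a)}\ \ |b^1|\le\beta/2\ \text{ and }\int\s\|\p_y^2b\|_{L^\infty}dt\le1;
\qquad
\text{\rm(b)}\ \ \int\|\p_xz\|_{L^\infty}dt\le1.
\]
Then $\|z(t)\|_{H^n}\ls(\jb{t-t_a}/\kappa)^{p'}$, where $p'$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
Call a quantity moderate if it has a bound of this form. By \eqref{en} and induction, we may assume that $\|z\|_{L^\infty_tH^{n-1}}$ and $\|\p_yz\|_{L^2_tH^{n-1}}$ are moderate. Since $\p_xz^1=-\p_yz^2$, every derivative of order $n$ except $\p_x^nz^2$ is moderate in $L^2_tL^2$. By \eqref{en}, it suffices to prove the same for $\p_x^nz^2$.

With $B=\bH\cdot\nabla$, we have
\[
(\p_t+\bv\cdot\nabla-\nu\p_y^2)u^2=Bb^2-\p_yP,\qquad(\p_t+\bv\cdot\nabla-\mu\p_y^2)b^2=Bu^2.
\]
The identity $-\Delta P=2\p_xu^2+\p_iu^j\p_ju^i-\p_ib^j\p_jb^i$ shows that $\nabla\p_yP$ is moderate in $L^2_tH^{n-1}$.

In case (b), apply $\p_x^n$. The commutator terms containing $\p_x^nz^2$ have coefficients bounded by $C|\p_xz^1|$, and the others are moderate in $L^2_tL^2$. Gr\"onwall's inequality concludes.

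In case (a), let $g=B^nz^2$. It equals $(H^1)^n\p_x^nz^2$ up to terms moderate in $L^2_tL^2$. With $(\nu_1,\nu_2)=(\nu,\mu)$, the induction equation gives
\[
[\p_t+\bv\cdot\nabla-\nu_i\p_y^2,B]=(\mu-\nu_i)\p_y^2b\cdot\nabla-2\nu_i\p_yb\cdot\nabla\p_y.
\]
So the commutator with $B^n$ consists of products carrying $n+2$ derivatives, two of which are $\p_y$. A factor with $n+1$ derivatives contains a $\p_y$, which we take outside the product. The source in the equation for $g_i$ then has the form
\[
O\bigl(\s|\p_y^2b^1|+\s|\p_yb^1|^2\bigr)g_i+\p_y\bigl(O(\nu_i|\p_yb^1|)g_i\bigr)+F+\p_yF',
\]
with $F,F'$ moderate in $L^2_tL^2$. Since $\|\p_yb^1\|_{L^\infty}^2\ls\|\p_y^2b^1\|_{L^\infty}$, the energy estimate shows that $\|g\|$ is moderate.
\end{proof}

\subsection{Long times}
Set $\|f\|_{\mathcal H}=\|\jb{\s^{1/3}\p_y}^3f\|_{H^{8/5}}$.

\begin{lemma}\label{long}
For each $p>0$ there are $M_1=M_1(p)$ and $\delta_2=\delta_2(p,\beta)>0$ such that the following holds for all $\mu,\nu\in(0,1]$. If at time $t_a$
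\[
\|z\|_{H^{16}}\le\kappa^{-p},\qquad\|z_0\|_{\mathcal H}\le\delta_2\s^{1/18},\qquad\|z_{\neq}\|\le\delta_2^3\kappa^{M_1},
\]
then the solution is global, $\|z_0(t)\|\le\|z_0(t_a)\|+\kappa$, and
\begin{equation}\label{longdec}
\|z_{\neq}(t)\|\ls\kappa^{-1}e^{-\kappa^{1/3}(t-t_a)/2}\|z_{\neq}(t_a)\|.
\end{equation}
\end{lemma}

\begin{proof}
Assume as a bootstrap that
\[
\|z_0\|_{\mathcal H}\le2\delta_2\s^{1/18},\qquad\|z\|_{H^7}\le3\kappa^{-p},\qquad
\|z_{\neq}\|_{H^8}\le\delta_2\kappa^2e^{-\kappa^{1/3}(t-t_a)/8}.
\]
Define $m(s)$ by $m(-\infty)=1$ and
\[
2m'/m=3d_\s\jb{\kappa^{1/3}s}^{-2}+(C_0+4)\bigl(d^{6/5}+\s^{-1/3}d_\s^2+\kappa^{-1/3}d_\kappa^2\bigr).
\]
Then $1\le m\ls\kappa^{-1}$, $m'/m\ls d$, and $m(s)/m(s')\ls\jb{\s^{1/3}(s-s')}^3$. Writing $d'=\jb{s'}^{-1}$, we deduce
\begin{equation}\label{mdiff}
|m(s)/m(s')-1|\ls|s-s'|\sqrt{dd'}\,\jb{\s^{1/3}(s-s')}^3.
\end{equation}
Let $g=mz_{\neq}$. We have $\kappa s^2+4\kappa^{-1/3}d_\kappa^2\ge3\kappa^{1/3}$ and $3d_\s(1-\jb{\kappa^{1/3}s}^{-2})\le\frac32\kappa^{1/3}$. By \eqref{Q}, the linear terms therefore damp $\jb{Qg,g}$ at the rate $d^{6/5}+d_\s+\frac32\kappa^{1/3}$.

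The transport of $g$ by $z_0$ is skew-adjoint. By \eqref{mdiff} and $Q-I=O(d/|k|)$, all other terms containing $z_0$ have Fourier kernels bounded by $C(d+d')\mathsf k(\xi-\xi')$, where $\mathsf k(\xi)=\jb\xi\jb{\s^{1/3}\xi}^3|\hat z_0(\xi)|$. The kernel $(d'/d)^{1/2}\mathsf k(\xi-\xi')$ has operator norm $O(\|z_0\|_{\mathcal H})$. Where $d'\le2d$, this is Young's inequality. Elsewhere $|\xi-\xi'|\approx|k|\jb s$, and the squared Hilbert--Schmidt norm is at most $C\int\mathsf k^2|\xi|\log(2+|\xi|)d\xi$.

These terms are thus $O(\delta_2\s^{1/18}\|d^{1/2}g\|^2)$, and they are absorbed because $\s^{1/18}d\ls d^{6/5}+d_\s$. The terms quadratic in $z_{\neq}$ give $O(\kappa^{-1}\|\nabla z_{\neq}\|_{L^\infty}\|g\|^2)$ and are absorbed too. This proves \eqref{longdec}.

Lemma~\ref{high}(b) and $\|z_{\neq}\|_{H^8}^2\le\|z_{\neq}\|\|z\|_{H^{16}}$ now improve the third bootstrap bound, for $M_1$ large and $\delta_2$ small. The components of $z_0$ solve heat equations with sources of size $\|z_{\neq}\|^2_{H^8}$ in $H^7$. This improves the other two bounds and gives the estimate of $\|z_0\|$.
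\end{proof}

\subsection{Flux coordinates}
Write $\bH=\beta(\p_y\varphi,-\p_x\varphi)$, with $(\p_t+\bv\cdot\nabla-\mu\p_y^2)\varphi=0$. Fix a function $\bar\varphi(y)$ with $\bar\varphi'=\rho=1+\varrho$, where $\varrho\in L^2(\mathbb R)$ is small and has spectrum in $[-1,1]$. We require $\varphi-\bar\varphi\in L^2$ at the initial time, and this persists.

While $|b^1|\le\beta/2$, we may use $w=\bar\varphi^{-1}(\varphi)$ as the vertical coordinate. Write $y=w+\theta(t,x,w)$ and $\rho=\rho(w)$. From now on $\p_t$ and $\p_x$ are taken at fixed $w$, unless stated otherwise. Set
\[
J=1+\p_w\theta,\quad\su=v^1-w,\quad q=(-\p_w\theta,\p_x\theta),\quad\Pi=(\su+q_2v^2,\,Jv^2),\quad U=(\Pi,q).
\]
Then $\p_y=J^{-1}\p_w$, $\bH=\beta\rho J^{-1}(1,q_2)$, $\bH\cdot\nabla=H^1\p_x$, and the material derivative is
\[
D+\su\p_x+\ell\p_w,\qquad\ell=\mu(\rho J)^{-1}\p_w(\rho/J).
\]
Define the analytic function
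\[
h(U,\varrho)=\frac J2\bigl(\su^2+(v^2)^2\bigr)+\frac{\beta^2\rho^2}2\Bigl(\frac{1+q_2^2}J-1-q_1\Bigr),
\]
where $J=1-q_1$, $v^2=\Pi_2/J$ and $\su=\Pi_1-q_2v^2$. Its quadratic part is $\frac12(|\Pi|^2+\beta^2|q|^2)$. It is even in the vertical components $U_{\rm v}=(\Pi_2,q_2)$.

\begin{lemma}\label{flux}
With the flat gradient $\nabla=(\p_x,\p_w)$, system \eqref{mhd} becomes
\begin{equation}\label{ham}
D\Pi=\p_xh_q-\nabla P+\cG_\Pi,\qquad Dq=\p_xh_\Pi+\cG_q,\qquad\dv q=0,\qquad\dv h_\Pi=q_2.
\end{equation}
Here, with $F=\nu(J^{-1}\p_w)^2\bv-\ell\p_w\bv$,
\[
\cG_q=(\p_w,-\p_x)(J\ell),\qquad
\cG_\Pi=\bigl(F^1+q_2F^2+v^2\cG_{q_2},\ JF^2-v^2\cG_{q_1}\bigr).
\]
\end{lemma}

\begin{proof}
Differentiation gives
\begin{gather*}
h_\Pi=(J\su,\ v^2-q_2\su),\qquad h_{q_2}=\beta\rho H^2-J\su v^2,\\
h_{q_1}=\tfrac12\bigl(\su^2+(v^2)^2+|\bH|^2-\beta^2\rho^2\bigr)-\su\Pi_1.
\end{gather*}
Incompressibility reads $\p_x(Jv^1)+\p_w(v^2-q_2v^1)=0$, which is $\dv h_\Pi=q_2$. The material derivative of $y$ is $v^2$, so
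\begin{equation}\label{theta}
D\theta=h_{\Pi_2}-J\ell.
\end{equation}
Differentiating \eqref{theta} gives the equation for $q$. Finally, the vector $(D+\su\p_x)\bv-H^1\p_x\bH-F$ has scalar product $-\p_xP$ with $(1,q_2)$ and $-\p_wP$ with $(0,J)$. Together with the equation for $q$, these two identities give the equation for $\Pi$.
\end{proof}

Since $\p_xJ=\p_wq_2$, we have $\cG_{q_2}=\mu\rho^{-1}\p_w(\rho J^{-2}\p_wq_2)$. Hence, with $W=(U,\varrho)$,
\begin{equation}\label{Gform}
\cG=\s\bigl[\mathsf a(W)\p_w^2W+\mathsf b(W)(\p_wW,\p_wW)+\mathsf c(W)\p_wW\bigr].
\end{equation}
The coefficients are analytic, uniformly in $\mu,\nu$, and $\s\mathsf a(0)$ acts on $U$ as $\operatorname{diag}(\nu,\nu,\mu,\mu)$.

To remove the pressure, set $a=(a_1,a_2)=(\tau\cdot\Pi,\tau\cdot q)$ and $\varpi=\sn\cdot\Pi$. Then \eqref{ham} becomes
\begin{gather}
U=(\tau a_1+\sn\varpi,\ \tau a_2),\label{R1}\\
\varpi=d^2\p_x^{-1}a_2-\sn\cdot(h_\Pi-\Pi),\label{R2}\\
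Da=\bigl(\p_x\tau\cdot h_q+d^2\varpi+\tau\cdot\cG_\Pi,\ \ \p_x\tau\cdot h_\Pi+\tau\cdot\cG_q\bigr).\label{R3}
\end{gather}
If we drop $\cG$ and give $d,\tau,\sn$ their values at $s=-\infty$, we obtain
\begin{equation}\label{hyd}
Da=\cX^0(a):=\p_x\Bigl(-\frac{a_1^2}2+\frac{\beta^2\rho^2}{2J^2},\ Ja_1\Bigr),\qquad J=1-a_2.
\end{equation}
In the Riemann invariants $f^\pm=a_1\pm\beta(\rho/J-1)$, this is
\begin{equation}\label{riem}
L_\pm f^\pm+f^\mp\p_xf^\pm=0,\qquad L_\pm=D\mp\beta\p_x.
\end{equation}

\section{A priori energy estimates}\label{s3}

Let $\Theta=\s^{-1/10000}$ and $|f|_*=\sum_{i\le50}\|\p_x^if\|_{L^\infty}$. Consider real functions $(a^*,\varpi^*)$ on $I=[t_a,t_b]$. Define $U^*$ by \eqref{R1} and put $W^*=(U^*,\varrho)$. We call $U^*$ an \emph{approximate solution with parameters} $(\e,L,\zeta)$ if the following hold on $I$.
\begin{itemize}
\item[(A1)] $\Theta^{-1}\le\e\s^{-1/6}\le\Theta$ and $1+|I|\le L\le\Theta\s^{-1/3}$. Equations \eqref{R2} and \eqref{R3} hold up to errors of size at most $\zeta$ in $H^7$.
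\item[(A2)] $\widehat{W^*}$ is supported in $\{|k|\le\Theta,\ |\xi|\le\Theta L\}$, and $\|\widehat{W^*}\|_{L^1\cap L^2}\le\s^{1/13}$.
\item[(A3)] $|\p_w^jW^*|_*\le\e L^j$ for $0\le j\le2$, and $|DU^*|_*\le\e$.
\item[(A4)] Either $\|\xi(\widehat{a_0^*},\hat\varrho)\|_{L^1}\le\e^{1/3}$, or $\|(a_0^*,\varrho)\|_{L^\infty}\le\e^2$.
\end{itemize}
With $f_*^\pm=\Pi_1^*\pm\beta q_1^*$, we set
\[
\se(t)=|U^*_{\rm v}|_*+|DU^*_{\rm v}|_*+\|\widehat{q_2^*}\|_{L^1}+\sum_\pm|L_\pm f_*^\pm|_*.
\]

\begin{proposition}\label{comp}
Let $\kappa\ge\s^A$. There are $M_0=M_0(A)$ and $C_1=C_1(\beta)$ such that the following holds for each small $\delta_1>0$, once $\s$ is small enough. Let $U^*$ be an approximate solution with
\[
e^{-\Theta}\le\zeta\le\s^{M_0}G^{-3},\qquad
G=\exp\Bigl(C_1\int_I\bigl(\e^2/\delta_1+\delta_1\s L^2+\se\bigr)dt\Bigr).
\]
Suppose that a solution of \eqref{mhd} satisfies $\|z\|_{H^{31}}+\|\theta\|\le\s^{-31}$ and $\|U-U^*\|_{H^7}\le\zeta$ at $t_a$. Then it exists on $I$, and there
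\[
\|U-U^*\|_{H^7}\le\zeta^{1/2},\qquad\|z\|_{H^{31}}\le\s^{-M_0}.
\]
\end{proposition}

\begin{proof}
Let $R=U-U^*$ and $r=a-a^*$. In this proof the exponent in $\s^{-C}$ depends only on $A$.

\step{Step 1. The bootstrap.}
Assume $\|R\|_{H^7}\le\zeta^{1/2}$. We call a term \emph{negligible} if it is $O(\s^{-C}\zeta)$. All residuals and all terms quadratic in $R$ are negligible.

By \eqref{theta}, (A2) and the chain rule, $\|\theta\|+\|z\|_{H^7}\le\s^{-C}$. Also $|b^1|\ls\e$ and $\int_I\s\|\p_y^2b\|_{L^\infty}dt\ls\s\e L^3\ll1$. Lemma~\ref{high}(a) and the chain rule give $\|z\|_{H^{31}}+\|R\|_{H^{31}}\le\s^{-C}$. We shall prove
\begin{equation}\label{goal}
\|R\|_{H^{-1}}\le\s^{-C}G\zeta.
\end{equation}
Interpolation then yields $\|R\|_{H^7}\le\s^{-C}(G\zeta)^{3/4}\le\frac12\zeta^{1/2}$ for large $M_0$, which closes the bootstrap.

\step{Step 2. Overdamped frequencies.}
We first show that
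\begin{equation}\label{hi}
\|\mathbf 1_{\{\s\xi^2\ge\jb k\}}\nabla R\|\le\s^{-C}G^{1/2}\zeta.
\end{equation}

\emph{The equations.} The curls $\omega$ and $\jmath$ of $\bv$ and $\bH$ are given by
\begin{equation}\label{curl}
J\omega=\p_x\Pi_2-\p_w\Pi_1-1,\qquad J\jmath=\p_x(\beta\rho q_2)-\p_w\bigl(\beta\rho(1+q_2^2)/J\bigr).
\end{equation}
In the original coordinates they satisfy
\begin{gather*}
(\p_t+\bv\cdot\nabla-\nu\p_y^2)\omega=\bH\cdot\nabla\jmath,\qquad
(\p_t+\bv\cdot\nabla-\mu\p_y^2)\jmath=\bH\cdot\nabla\omega+\mathcal Q,\\
\mathcal Q=2\p_xH^1(\p_xv^2+\p_yv^1)-2\p_xv^1(\p_xH^2+\p_yH^1).
\end{gather*}
In flux coordinates, the full gradient of $\bv$ is a linear function of $(\omega,\p_x\bv)$ with coefficients analytic in $q_2$, and the same formula holds for $\bH$. Since $\mathcal Q$ is antisymmetric in $(\bv,\bH)$, it contains no product $\omega\jmath$. So $\mathcal Q$ equals $2\jmath\,\p_x\su-2\omega\,\p_xH^1$, plus terms of the types $q_2\omega\,\p_x\bH$, $q_2\jmath\,\p_x\bv$ and $\p_x\bv\,\p_x\bH$.

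Define $\omega^*,\jmath^*$ from $U^*$ by \eqref{curl}, and let $\Omega=(\omega-\omega^*,\jmath-\jmath^*)$. Up to negligible terms and terms depending only on $W^*$,
\begin{equation}\label{Om}
\begin{aligned}
&(D+\su\p_x+\ell_i\p_w)\Omega_i-H^1\p_x\Omega_{3-i}-\nu_i\p_w(J^{-2}\p_w\Omega_i)\\
&\qquad=2\delta_{i2}(\Omega_2\p_x\su-\Omega_1\p_xH^1)+c_i\cdot(R,\p_xR)+c_i'\cdot(\nabla R,LR),
\end{aligned}
\end{equation}
with coefficients evaluated at $W^*$. In $L^\infty$, the functions $\su$, $H^1-\beta$, $J-1$ and their $x$-derivatives are $O(\e)$. Moreover $\ell_i=O(\s\e L)$, and $c_i$ is a constant plus $O(\e L)$. By (A2), the same bounds hold in the Wiener norm $\|\hat f\|_{L^1}$, with $\e_1=\s^{1/14}$ in place of $\e$. In that norm $c_i'=O(\se+\s\e_1L^2)=O(\se+\e^2)$.

Truncating power series at degree $\Theta$ costs a negligible error. We may therefore assume that all functions of $W^*$ have spectrum in $\{|k|\ls\Theta^2,\ |\xi|\ls\Theta^2L\}$.

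\emph{The weight.} Let $\varsigma=\s\xi^2/\max\{1,\s^{1/100}|k|\}$. Let $\sW(\varsigma)$ be Lipschitz and nondecreasing, with
\[
\sW=0\ \text{on }[0,\tfrac18],\quad\sW=e^{-\Theta}\ \text{on }[\tfrac14,\tfrac12],\quad
\sW=e^{-2\Theta(1-\varsigma)}\ \text{on }[\tfrac12,1],\quad\sW=1\ \text{on }[1,\infty).
\]
It annihilates the terms depending only on $W^*$, and all contributions from $\varsigma\le1/3$ are negligible. Elsewhere, a frequency shift caused by a coefficient multiplies $\sW$ by $1+o(1)$. If the input or the output has $k=0$, this factor is $1+O(\Theta^4\s^{1/6})$. Put
\[
Y=\sW\Omega,\qquad\gamma=\s^{-0.97}k^2/\xi^2,\qquad
\sD^2=\sum_i\nu_i\|\p_wY_i\|^2+\|\gamma^{1/2}Y\|^2.
\]
On the support of $\sW$ we have $\s\xi^2\gtrsim1$ and $\gamma\ls\s^{0.01}\s\xi^2$. In the transition zone $\varsigma\approx1$ we have
\begin{equation}\label{zone}
\s\xi^2\ls\jb k,\qquad|k|\ls\s^{-0.03}\gamma.
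\end{equation}

By \eqref{curl} and the constraints in \eqref{ham}, $R$ solves a flat div--curl system with source $\Omega$. The perturbation is a constant multiple of $R$, plus $(\nabla R,LR)$ times coefficients of Wiener norm $O(\e_1)$. The weights $\sW$ and $\sW\jb k/|(k,\xi)|$ change by at most $C\Theta^2$ under the shifts. Young's inequality thus gives, up to negligible terms,
\begin{equation}\label{ell}
\|\sW\nabla R\|\ls\|Y\|,\qquad\|\sW\jb{\p_x}R\|\ls\s^{1/2}\|Y\|+\s^{0.485}\sD.
\end{equation}

\emph{The energy.} Let $\sC=\s^{-0.97}\p_x\p_w^{-2}$, whose symbol is $O(\s^{0.02})$ on the support of $\sW$. Define
\[
\cE=\int(1-pq_1^*)|Y|^2\pm\jb{\sC Y_1,Y_2},
\]
with $p=1$ and the sign $+$ if $\s=\mu$, and with $p=5$ and the sign $-$ otherwise. We differentiate $\cE$, first ignoring commutators with $\sW$.

The first-order terms of \eqref{Om} and the term with $\delta_{i2}$ contribute $\int\p_x\su\,(Y_1^2+5Y_2^2)+O(\e\|Y_1\|\|Y_2\|)$ to the derivative of $\|Y\|^2$. Since $Dq_1^*=\p_x\su+O(\se+\e^2)$, the factor $1-pq_1^*$ cancels the square of the weakly damped component. The strongly damped component has norm $O(\sD)$. The terms with $\ell_i$ are integrated by parts, and those with $c_i,c_i'$ are bounded by \eqref{ell}.

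The derivative of $\jb{\sC Y_1,Y_2}$ has main part $\beta(\|\gamma^{1/2}Y_2\|^2-\|\gamma^{1/2}Y_1\|^2)$. Together with the diffusion, it controls $\sD^2$. The other parts are estimated by $\dot\sC=O(\gamma/|\xi|)$ and
\[
\|\sC Y\|+\s^{1/2}\|\p_w\sC Y\|\ls\s^{0.015}\sD,\qquad
|\jb{\sC Y_i,f\p_xY_j}|\ls\|\hat f\|_{L^1}\sD^2,
\]
where $f$ is any coefficient. Altogether these terms are at most
\begin{equation}\label{hiE}
-c\sD^2+C\e\sD\|Y\|+C\bigl(\e^2+\se+\s^{1/2}(1+\e L)\bigr)\|Y\|^2.
\end{equation}

\emph{The commutators.} They are supported in the transition zone. The commutator with $D$ has norm $O(\Theta\s^{0.485}\sD)$. The one with the diffusion contributes $O(\e_1\sD(\sD+\e\|Y\|))$, and the one with $c_i'$ is bounded by the Wiener norm. Let $\mathcal R$ be the sum of the others. We claim that
\[
\|\jb k^{-1/2}\mathcal R_{\neq}\|\ls\s^{0.02}(\sD+\e\|Y\|),\qquad
\|\mathcal R_0\|\ls\e(\sD+\e\|Y\|).
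\]
The terms with $\su$ and $H^1$ have size $\e_1\jb k$. We use \eqref{zone} for nonzero inputs, and we gain $\Theta^4\s^{1/6}$ when the input or the output is a zero mode. These terms do not couple two zero modes. The terms with $\ell_i$ have size $\e_1\Theta\s^{1/6}\jb k^{1/2}$, and by \eqref{ell} those with $c_i$ have norm $O(\s^{0.05}\e(\|Y\|+\sD))$. Both gain $\Theta^4\s^{1/6}$ on a zero output. This proves the claim.

By \eqref{zone}, the nonzero modes of $Y$, $q_1^*Y$ and $\sC Y$ in the transition zone, weighted by $\jb k^{1/2}$, have norm $O(\s^{-0.015}\sD+\e\|Y\|)$. Hence the commutators only change the constants in \eqref{hiE}. Since $\s^{1/2}(1+\e L)\ls\e^2/\delta_1+\delta_1\s L^2$, Gr\"onwall's inequality and \eqref{ell} give \eqref{hi}.

\step{Step 3. The linearized system.}
Let $T_{kk'}$ be the block of an operator $T$ from the mode $k'$ to the mode $k$. We write $T=O_j(\eta)$ if
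\[
\|T_{kk'}\|_{L^2_w\to L^2_w}\ls\eta\jb k^j\jb{k-k'}^{-p}.
\]
Multiplication by $f$ is $O_0(|f|_*)$ with $p=50$. The finitely many operations below keep $p\ge2$, so operators of order $0$ are bounded. Orders add under composition. On nonzero modes, commuting with a power of $\sK=|\p_x|$ gains one order.

Let $S=\nabla_U^2h(W^*)=\operatorname{diag}(1,1,\beta^2,\beta^2)+S'$, and set
\[
\mathbb E_0r=(\tau r_1,\tau r_2),\quad\mathbb F\varpi=(\sn\varpi,0),\quad
\mathbb Br=d^2\p_x^{-1}r_2,\quad\mathbb E=\mathbb E_0+\mathbb F\mathbb B.
\]
Up to negligible terms, \eqref{R2} gives $\varpi-\varpi^*=(\mathbb F^*S\mathbb F)^{-1}(\mathbb B-\mathbb F^*S\mathbb E_0)r$. Hence
\begin{equation}\label{Rr}
R=(\mathbb E+O_0(\e))r.
\end{equation}
The ideal part of \eqref{R3} linearizes to $Dr=\p_x\sJ\mathbb Hr$, where $\sJ=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
\begin{align*}
\mathbb H&=\mathbb E_0^*S\mathbb E_0-(\mathbb B-\mathbb F^*S\mathbb E_0)^*(\mathbb F^*S\mathbb F)^{-1}(\mathbb B-\mathbb F^*S\mathbb E_0)\\
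&=\operatorname{diag}(1,\beta^2)-\mathbb B^*\mathbb B+\mathbb E^*S'\mathbb E+O_0(\e^2).
\end{align*}
The operator $\mathbb H$ is self-adjoint. We use the unknowns
\[
\sy=\sK^{-1/2}(r_1,\beta r_2)_{\neq},\qquad\bar\sy=(\delta_1/\e)r_0.
\]
Leave aside the dissipation and the forcing by $r_0$ until Step 6. Then
\begin{equation}\label{lin}
D\sy=i\beta\cS\mathbb A\sy,\qquad\cS=\sgn(k)\sJ,\qquad\mathbb A=\sK^{1/2}(I-\sv+\V)\sK^{1/2},
\end{equation}
where $\sv=\operatorname{diag}(0,d^4/(\beta k)^2)$, $\V$ is self-adjoint, and $\V,\dot\V=O_0(\e)$.

Let $\V_1$ be the part of $\V$ that is linear in $(f_*^+,f_*^-,\varrho)$. Then $\V-\V_1$ and its time derivative are $O_0(\e^2+\se)$. When $U_{\rm v}=0$ and $\varrho=0$, the cubic part of $h$ is
\[
\tfrac12q_1(\beta^2q_1^2-\Pi_1^2)=-\tfrac1{4\beta}(f^+-f^-)f^+f^-,\qquad f^\pm=\Pi_1\pm\beta q_1.
\]
It contains neither $(f^+)^3$ nor $(f^-)^3$. Moreover, $\mathbb E$ is $\tau_1$ times the inclusion of the horizontal components, up to $O(d)$. Index the eigenvectors of $\sJ$ by their eigenvalues $\iota=\pm1$. We obtain the null structure
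\begin{equation}\label{null}
\V_1^{\iota\iota}=\tau_1g^\iota\tau_1+d\,O_0(\e)+O_0(\e)\,d,
\qquad g^\iota\in\operatorname{span}\{f_*^{-\iota},\varrho\}.
\end{equation}

\step{Step 4. The wave action.}
Along \eqref{lin}, the derivative of $\jb{\Sigma\sy,\sy}$ is the form of
\[
\mathcal D(\Sigma)=\dot\Sigma+i\beta(\Sigma\cS\mathbb A-\mathbb A\cS\Sigma).
\]
Let $m=\exp(C_2k^{-2}\int_{-\infty}^s\jb{s'}^{-6/5}ds')$ and $\mathcal M=me^{-\sv}-I=O(k^{-2})$. Since $(I-\sv)\cS(I-\sv)$ is symmetric, for $\V=0$ and $C_2$ large we have $\mathcal D(I+\mathcal M)\le-d^{6/5}k^{-2}$.

To account for $\V$, put $\mathbb P=I+\V$ and
\[
\Sigma_0=\tfrac32\mathbb P-\tfrac12\mathbb P\cS\mathbb P\cS\mathbb P=I+\V^o+O_0(\e^2),
\qquad\V^o=\tfrac12(\V-\cS\V\cS).
\]
The identity $\Sigma_0\cS\mathbb P=\mathbb P\cS\Sigma_0$ holds in each degree in $\V$. Consequently the terms of $\mathcal D(\Sigma_0)$ of degree at least two have no part of order one, and they are $O_0(\e^2)$. Computing the terms of degree one, we find
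\begin{equation}\label{DS}
\mathcal D(\Sigma_0+\mathcal M)\le-d^{6/5}\sK^{-2}+\mathcal B+C(\e^2+\se),
\end{equation}
where
\begin{align*}
\mathcal B={}&\dot\V_1^o-i\beta\cS[\sK^{1/2},[\sK^{1/2},\V_1^o]]-i\beta(\V_1^o\cS\sK\sv-\sK\sv\cS\V_1^o)\\
&+i\beta\bigl(\mathcal M\cS\sK^{1/2}\V_1\sK^{1/2}-\sK^{1/2}\V_1\sK^{1/2}\cS\mathcal M\bigr).
\end{align*}
The first term of $\mathcal B$ has order $0$, and the others have order $-1$.

\step{Step 5. Removal of $\mathcal B$.}
Call a term \emph{acceptable} if it has the form $d\,O_{-1}(\e)+O_{-1}(\e)\,d+O_0(\e^2+\se)$. By Young's inequality, such terms are absorbed by the right side of \eqref{DS}.

Replace $Df_*^\pm$ by $\pm\beta\p_xf_*^\pm$, which is an acceptable change. Each entry $\mathcal B^{\iota\iota'}_{kk'}$ is then a finite sum of terms
\[
X=c(k,k')\,\alpha(k,s)\,g_{k-k'}\,\alpha'(k',s'),\qquad g\in\{f_*^+,f_*^-,\varrho\}.
\]
Here $g_{k-k'}$ acts by multiplication, and $\alpha,\alpha'$ are bounded multipliers whose $s$-derivatives are $O(d)$. For $g=f_*^\pm$, the phase of $X$ is
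\[
\Phi=\beta\bigl(\iota'k'-\iota k\pm(k-k')\bigr).
\]
For $g=\varrho$ we have $k=k'$, and we use the same formula.

If $\iota'=-\iota$, then $|\Phi|$ equals $2\beta|k|$ or $2\beta|k'|$. If $\iota'=\iota$, then $|\Phi|$ equals $0$ or $2\beta|k-k'|$. In this second case $X$ has order $-1$, because $(\V_1^o)^{\iota\iota}_{kk'}$ vanishes unless $kk'<0$, and then $|k|\le|k-k'|$. Therefore
\[
T=\sum_{\Phi\ne0}iX/\Phi=O_{-1}(\e),
\]
and $\mathcal D(T)=-\sum_{\Phi\neq0}X$ up to acceptable terms.

The terms with $\Phi=0$ have $\iota=\iota'$, and either $g=f_*^\iota$ or $k=k'$. We use \eqref{null} and $\mathcal M=(m-1)I+O(d^4k^{-2})$. The only such term that is not acceptable is $i\beta\iota k\,\tau_1[m,g_0^\iota]\tau_1$. In the second case of (A4) it is $O_0(\e^2)$. In the first case, $|m(s)-m(s')|\ls k^{-2}|s-s'|\sqrt{dd'}$ bounds its form by
\[
C\e^{1/3}\|d^{1/2}\sK^{-1}\sy\|^2\le\tfrac14\|d^{3/5}\sK^{-1}\sy\|^2+C\e^2\|\sy\|^2.
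\]
We conclude that $\Sigma=\Sigma_0+\mathcal M+\frac12(T+T^*)$ satisfies
\begin{equation}\label{Sig}
\Sigma=me^{-\sv}+O_0(\e),\qquad[\p_w,\Sigma]=O_0(\e L),\qquad\mathcal D(\Sigma)\le C(\e^2+\se).
\end{equation}

\step{Step 6. Dissipation and the zero mode.}
By \eqref{Gform}, \eqref{Rr} and (A3), the linearized dissipation in \eqref{R3} is
\begin{equation}\label{lindiss}
\operatorname{diag}(\nu,\mu)\p_w^2r+\s\mathsf c_0\p_wr
+\s\bigl[\p_wO_0(\e)\p_w+O_0(\e L)\p_w+O_0(\e L^2)\bigr]r,
\end{equation}
where $\mathsf c_0$ is a bounded Fourier multiplier.

In the equation for the mean of $r_i$, the second-order term carries the factor $\nu_i$ in place of $\s$. Indeed, by Lemma~\ref{flux}, the only possible exception is $\mu v^2J^{-2}\p_w^2R_{q_2}=-\mu v^2J^{-2}\p_x\p_wR_{q_1}$, which is of first order after averaging in $x$.

Now let $\sC$ have symbol $-ik\s\xi^2/(k^2+\s^2\xi^4)$, and set
\[
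\cE=\jb{\Sigma\sy,\sy}\pm c_1\jb{\sC\sy_1,\sy_2}+\|\bar\sy\|^2,
\]
with the sign of Step 2 and $c_1=c_1(\beta)$ small. The matrix $me^{-\sv}$ is diagonal, so the diffusion damps the strong component at the rate $c\s\xi^2$. The cross term damps the other one at the rate $c_1\beta\s\xi^2k^2/(k^2+\s^2\xi^4)$. By \eqref{hi}, up to an error $\s^{-C}G\zeta^2$, we thus control
\[
cc_1\s\|\p_w\sy\|^2+\sum_i\nu_i\|\p_w\bar\sy_i\|^2,
\]
and up to the same error we have $\s\|\p_w\bar\sy\|^2\le\|\bar\sy\|^2$.

We have $\sC=\s\p_w^2O_{-1}(1)$, $|\sC|\le1$ and $|\dot\sC|\ls\s|\xi|$. So the remaining terms between nonzero modes are at most
\[
C\s\bigl[(c_1^2+\e)\|\p_w\sy\|^2+(1+\e L)\|\p_w\sy\|\|\sy\|+(1+\e L^2)\|\sy\|^2\bigr].
\]
The nonzero modes force the zero mode only through the bracket in \eqref{lindiss}. This contributes at most
\[
C\delta_1\Bigl[\|\p_w\sy\|\sum_i\nu_i\|\p_w\bar\sy_i\|+\s L\|\p_w\sy\|\|\bar\sy\|+\s L^2\cE\Bigr].
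\]
The zero mode forces \eqref{lin} by a term of norm $C\e\|r_0\|=C(\e^2/\delta_1)\|\bar\sy\|$. After absorption in the dissipation, the terms of \eqref{lindiss} with input $r_0$ cost $C(\e^2+\s^{1/2}(1+\e L)+\s\e L^2)\cE$. For small $\delta_1$, therefore,
\[
\cE'\le C\bigl(\e^2/\delta_1+\delta_1\s L^2+\se\bigr)\cE+\s^{-C}G\zeta^2.
\]
Gr\"onwall's inequality and \eqref{Rr} give \eqref{goal}.
\end{proof}

\section{The proof of Theorem~\ref{thm1}}\label{s4}

If $\s$ is bounded below, then so is $\kappa$, and Lemma~\ref{long} applies at $t=0$ for small $\varepsilon_0$. So let $\s$ be small. Replacing $A$ by $A+1$, we may assume $\kappa\ge\s^A$.

Let $\|z(0)\|_{H^N}\le\e=\delta\s^{1/6}$. We choose first $M$ and then $n$ large, depending only on $A$, and take $N=n+5$. We then choose $\delta$ small, and finally $\s$ small. Set
\[
E(t)=e^{-\s t^3/10},\qquad E(T_1)=\s^M,\qquad K=\Theta^{1/2},\qquad
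\lambda=t^{-1/2}+\s^{1/6},\qquad Z=(\p_x,\lambda\Gamma).
\]
We work on $[T_0,T_1]$, where $\s t^3\le K$ and $E^{-10/n}\le K$. The norms are
\[
|f|_j^2(w)=\sum_{|\alpha|\le j}\|Z^\alpha f(\cdot,w)\|_{L^2(\mathbb T)}^2,\qquad
[f]_j=\bigl\||f|_j\bigr\|_{L^2_w\cap L^\infty_w}.
\]
They are algebra norms for $j\ge2$, and $[f]_j\ls[f]_0^{1-j/l}[f]_l^{j/l}$ for $j\le l$.

Let $\varrho$ be the part of $b_0^1(T_0)/\beta$ with frequencies $|\xi|\le1$. By Lemma~\ref{short}, $\varphi-\bar\varphi$ is $O(\e)$ in the sheared $H^N$ norm at $T_0$, for a suitable constant of integration. The map $(x-T_0y,y)\mapsto(x-T_0w,w)$ is then $O(T_0\e)$-close to the identity in $H^N$. Hence
\begin{equation}\label{data}
\sum_{i+j\le N-1}\|\p_x^i\Gamma^j(a,U,\theta)(T_0)\|\ls\e.
\end{equation}

\subsection{The approximate solution}
Let $P_K$ be the projection onto $|k|\le K$. Let $\chi=P_K\chi_0(\lambda(\xi+kt)/K)$, where $\chi_0$ is smooth, even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $k\neq0$ we have $s\approx-t$ on the support of $\chi$. In sheared coordinates, $\chi$, $t\chi d$, $t^2\chi d^2$ and $t^2\chi(\tau_1-1)$ have kernels dominated, uniformly in $k$, by a dilate of one integrable function. They are therefore bounded in $[\,\cdot\,]_j$.

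In \eqref{R1}--\eqref{R3}, replace $d^2$, $\tau-(1,0)$ and $\sn-(0,-1)$ by their products with $\chi$. For small $a$, solve the first two equations by contraction, and call the right side of the third $\tilde\cX(a)$. Let
\[
\cG^0(a)=t^2\bigl(\nu J^{-2}\p_x^2a_1+(\nu-\mu)J^{-1}\p_xJ^{-1}\p_xa_1,\ \mu\p_x^2J^{-1}\bigr),\qquad J=1-a_2.
\]
This is the part of $\cG$ with two derivatives, at $U_{\rm v}=0$, with $\p_w$ replaced by $-t\p_x$. In this subsection $a$ denotes the solution of
\begin{equation}\label{app}
Da=\cX^0(a)+P_K\cG^0(a)+F,\qquad F=\chi(\tilde\cX-\cX^0-\cG^0)(a),
\end{equation}
that agrees with the exact solution at $T_0$. By \eqref{riem}, this is a diagonal hyperbolic system with a perturbation that loses no derivatives, so it is locally well posed. Let $f=(f^+,f^-)$ be its Riemann invariants.

\begin{lemma}\label{applem}
The solution of \eqref{app} exists on $[T_0,T_1]$. With $n'=\lfloor n/2\rfloor+5$, it satisfies
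\[
[a]_n\ls K\e,\qquad[a]_{n'}+[\p_wa_0]_{n'}\ls\e,\qquad
[\p_xa]_0\ls\e E,\qquad[\p_xa]_{n'+3}\ls\e E^{1/4}.
\]
\end{lemma}

\begin{proof}
We assume, and shall improve, the bounds
\begin{equation}\label{boot}
[f]_n+[\p_wa_0]_{n-1}\le C_*\e E^{-1/n},\qquad[\p_xf]_0\le C_*\e E.
\end{equation}
By interpolation they give $[\p_xa]_{n'+3}\ls\e E^{1/4}$ and $[\p_xa]_4\ls K\e E$.

\step{Step 1. The forcing and the zero mode.}
Since $h$ is even in $U_{\rm v}$, the modified equations \eqref{R1} and \eqref{R2} give
\begin{equation}\label{vert}
[(U_{\rm v},\varpi)]_j+t[(\Pi_1,q_1)-a]_j\ls t^{-1}[\p_xa]_j,\qquad j\le n-1.
\end{equation}
So the ideal part of $\tilde\cX-\cX^0$ is $O(t^{-2})$. Write $\p_w=\lambda^{-1}Z_2-tZ_1$ in \eqref{Gform}, and recall that $\lambda^{-1}\le t^{1/2}$. The dissipative part differs from $\cG^0$ by terms with a factor $O(\s t)$, and by mixed terms with a factor $O(\s t^{3/2})$. The mean of the mixed terms is at least quadratic. Hence, for $2\le j\le n-3$,
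\begin{equation}\label{F}
[F_{\neq}]_j\ls Kt^{-3/2}[\p_xa]_{j+2},\qquad[F]_n+\lambda^{-1}[F_0]_n\ls K^7t^{-3/2}\e.
\end{equation}
In the second bound we paid $K^3$ for three derivatives on $\chi$. Note that $\int_{T_0}^\infty K^7t^{-3/2}dt=o(1)$.

The mean of \eqref{app} is
\begin{equation}\label{mean}
\p_ta_0=\bigl(-\tfrac12(\mu+\nu)t^2(\p_xJ^{-2}\,\p_xa_1)_0,\ 0\bigr)+F_0.
\end{equation}
Since $\int\s t^2E^{1/2}dt\ls1$ and $\e/\lambda\le\delta$, integration gives $[a]_{n'}+[\p_wa_0]_{n'}\ls\e$.

\step{Step 2. The highest derivatives.}
The equation for $f$ is
\begin{equation}\label{feq}
L_\pm f^\pm+f^\mp\p_xf^\pm=\tfrac12t^2\p_x^2P_K\bigl((\nu+\mu)f^\pm+(\nu-\mu)f^\mp\bigr)+\mathcal N^\pm+F^\pm,
\end{equation}
where $F^\pm=F_1\pm\beta\rho J^{-2}F_2$ and $\mathcal N$ collects the nonlinear dissipative terms. Moving excess $x$-derivatives onto $P_K$ or onto factors of low order, we get
\[
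|\mathcal N|_n\ls\e K^3\s t^2|(f,\varrho)|_n,\qquad|\p_x\mathcal N|_0\ls\e K^3\s t^2|\p_xf|_0.
\]

Fix $w$ and write $f_\alpha=Z^\alpha f$. In the derivative of $|f|_n^2$, the terms with $\dot\lambda$ are nonpositive. After one integration by parts, the transport terms are multiples of
\[
\int_{\mathbb T}f_\gamma^\mp f_{\alpha'}^\pm f_\alpha^\pm\,dx,\qquad
|\gamma|,|\alpha'|\ge1,\quad|\gamma|+|\alpha'|=|\alpha|+1\le n+1.
\]
Since $L_\pm=L_\mp\mp2\beta\p_x$, we have
\[
\p_t\int_{\mathbb T}(\p_x^{-1}f_\gamma^\mp)f_{\alpha'}^\pm f_\alpha^\pm\,dx
=\mp2\beta\int_{\mathbb T}(f_\gamma^\mp)_{\neq}f_{\alpha'}^\pm f_\alpha^\pm\,dx+\cdots,
\]
where the dots contain $L_\mp f_\gamma^\mp$, $L_\pm f^\pm_{\alpha'}$ or $L_\pm f_\alpha^\pm$. We add multiples of these cubic integrals to
\[
|f|_n^2+|\p_wa_0|_{n-1}^2+|(\varrho,\varrho')|_n^2
\]
so as to cancel all terms with $(f_\gamma^\mp)_{\neq}$. The resulting energy $\cE(t,w)$ differs from this sum by a factor $1+O(\e)$.

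The new quartic terms are $O(\e^2\cE)$. Indeed, at most two factors have order above $n'-1$. A derivative of order $n+1$ occurs only in $\p_x^{-1}(f^\pm\p_xf_\gamma^\mp)$ or in $f^\mp\p_x(f^\pm_{\alpha'}f^\pm_\alpha)$, and an integration by parts removes it. The other new terms, apart from those with $F$, are $O((\e/t+\e K^3\s t^2)\cE)$.

The means satisfy
\[
|(f_\gamma)_0|\ls\lambda|\p_w(a_0,\varrho)|_{|\gamma|-1}+\e|(f,\varrho)|_{|\gamma|},
\]
so they contribute $O(\e\lambda\cE)$. Finally, apply $Z_2^{j-1}\p_w=\lambda^{-1}Z_2^j$ to \eqref{mean}, and move $\p_x$ off the factor of highest order. The quadratic term contributes $O(\delta\s t^2\cE)$. Thus
\[
\p_t\cE\le C(\e\lambda+\delta\s t^2)\cE+C\cE^{1/2}\bigl(|F^+|_n+|F^-|_n+\lambda^{-1}|F_0|_n\bigr).
\]
We have $\int_0^t\e\lambda\,dt'\ls\delta(1+\s t^3)$. Gr\"onwall's inequality, \eqref{data} and \eqref{F} improve the first bound in \eqref{boot}, for $C_*$ large and $\delta$ small.

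\step{Step 3. Decay.}
Let $g=\p_xf$. The transport terms in the derivative of $|g|_0^2$ are multiples of $\int g^\mp(g^\pm)^2dx$. We cancel them as in Step 2, and no mean appears. We cancel the term with $\nu-\mu$ in \eqref{feq} by adding a multiple of $(\nu-\mu)t^2\int g^+\p_xP_Kg^-dx$, which has relative size $K\s t^2\ll1$. The resulting energy $\cE_1=(1+o(1))|g|_0^2$ satisfies
\[
\p_t\cE_1+\tfrac45\s t^2\cE_1\le C\e^2\cE_1+C\s t^2|(1-P_K)g|_0^2+C\cE_1^{1/2}\sum_\pm|\p_xF^\pm|_0.
\]
By \eqref{boot} and \eqref{F}, $[(1-P_K)g]_0\le\s\e E$ and $[\p_xF^\pm]_0\ls K^2t^{-3/2}\e E$. Since $(\log E^{-2})'=\frac35\s t^2$ and $\int(C\e^2-\frac15\s t^2)_+dt\le1$, the second bound in \eqref{boot} is improved as well.
\end{proof}

\subsection{Proof of the nonlinear stability}
Put $(a^*,\varpi^*)=\chi(a,\varpi)$. By Lemma~\ref{applem}, inserting or removing a cutoff changes any term of \eqref{R1}--\eqref{R3} by at most $\s^{-C}K^{-n}$ in $H^7$, where $C$ is independent of $n$. For large $n$ we may therefore take $\zeta=\s^{2M+M_0+5}$. By \eqref{data} and the contraction property of \eqref{R2}, the exact solution satisfies $\|U-U^*\|_{H^7}\le\zeta$ at $T_0$.

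The support of $\chi$ has measure $O(K^2\s^{-1/6})$, so Wiener norms are at most $CK\s^{-1/12}$ times $L^2$ norms. With Lemma~\ref{applem}, this gives (A1)--(A4) with parameters $(C\e,T_1,\zeta)$. Equations \eqref{vert} and \eqref{feq}, and the time derivative of the modified \eqref{R2}, give
\[
\se\ls\e^2+K^3\e\s t^2+K^7\s^{1/12}t^{-1}.
\]
Since $\s T_1^3=10M\log\s^{-1}$, a small fixed $\delta_1$ gives $G\le\s^{-1}$. By Proposition~\ref{comp}, the exact solution exists on $[T_0,T_1]$, with
\[
\|U-U^*\|_{H^7}\le\s^{M+2},\qquad\|z\|_{H^{31}}\le\s^{-M_0}.
\]

We return to the original coordinates. We have $|z^2|\approx|U_{\rm v}|$, so \eqref{vert} gives $t\|z^2\|\ls\e E$. The horizontal derivative at fixed $y$ is $\p_x-q_2J^{-1}\p_w$, and $z^1=(\su-\theta,\beta\rho/J-\beta)$. Therefore
\[
\|z_{\neq}\|\ls\|\p_xU\|+(1+\e t)\|q_2\|\ls\e E.
\]
Next, $\theta_{\neq}=\p_x^{-1}q_2$, and $\p_t\theta_0=-(J\ell)_0$ has norm $O(\s t\e)$. So $\|z\|\ls\e$. On $[0,T_0]$ the same bounds follow from Lemma~\ref{short} and the identity $t\p_xz^2=\Gamma z^2+\p_xz^1$ in the original coordinates. This proves \eqref{bound} and \eqref{damp} up to $T_1$.

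At $T_1$, the nonzero modes of $a$ are $O(\e\s^{M/4})$ in $[\,\cdot\,]_{n'}$. Moreover $\|\p_w^ja_0\|_{L^2\cap L^\infty}\ls\e\s^{(1-j)/6}$ for $1\le j\le5$. The chain rule gives the same $L^2$ bound for $\p_y^jz$, and interpolation gives $\|z_0(T_1)\|_{\mathcal H}\ls\s^{1/15}$. Also $\|z_{\neq}(T_1)\|\ls\e\s^M$.

If $M\ge A(M_1(M_0)+20)$, Lemma~\ref{long} applies from $T_1$ on. It yields global existence and \eqref{bound}. Since $e^{\kappa^{1/3}T_1}\le\s^{-1}$, \eqref{longdec} gives $\jb t\|z_{\neq}(t)\|\ls\e\kappa e^{-\kappa^{1/3}t/4}$ for $t\ge T_1$. This is \eqref{damp}, and Theorem~\ref{thm1} is proved. \hfill$\square$

\section{The proof of Theorem~\ref{thm2}}\label{s5}

We may assume $N\ge31$, and we take $\varrho=0$. In this section
\[
\delta=\s^{\vartheta_1},\quad\Lambda=\delta^{-\vartheta_0},\quad K=\Lambda^2,\quad
t_0=\delta^{-1},\quad T=(\delta/\s)^{1/3},\quad\e=(\Lambda/T)^{1/2}.
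\]
Here $\vartheta_1>0$ is small depending on $N$ and $\vartheta$. The exponent in $K^C$ is always an absolute constant, and $\vartheta_0>0$ is so small that $K^C\delta^{1/2}\to0$. Fix $n\ge2$, independent of $\s$, with $\Lambda^{n-1}\ge T^N$. For an integer $k_*=k_*(\beta)$ to be chosen, put
\[
\eta_*=k_*T,\qquad k_i=2^{n-i}k_*,\qquad t_i=\eta_*/k_i\qquad(1\le i\le n).
\]
Implicit constants may depend on $n$. We construct the solution on $[t_0,T]$ and shift time at the end.

\subsection{Normal form}
The multiplier $\mathsf m=\tau_1+i\sgn(k)d$ has modulus one, preserves real functions, and satisfies $\dot{\mathsf m}=-i\sgn(k)d^2\mathsf m$. Let $V=\mathsf ma$, written in the components $V^\pm=V_1\pm\beta V_2$. After solving \eqref{R2} by contraction, \eqref{R3} becomes
\begin{equation}\label{V}
DV=\cX(V):=\cX^0(V)+\sB V+\mathcal N(V)+\mathsf m\tau\cdot\cG,\qquad
\sB=-i\sgn(k)d^2-i\beta k\sJ\sv.
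\end{equation}
The term $\mathcal N$ is at least quadratic and has mean zero. Since $\mathsf m\tau_1=1+O(d)$ and $h$ is even in $U_{\rm v}$, each term in its expansion contains a multiplier of size $O(d)$.

We next use the classical Lagrangian solution of \eqref{riem}. Given a small pair $g=(g^+,g^-)$, set
\[
X=\frac{\p_x^{-1}(g^+-g^-)}{2\beta+g_0^+-g_0^-},\qquad f^\pm(x+X,w)=g^\pm(x,w).
\]
Let $\cT_\infty(g)$ be the state $V$ whose Riemann invariants are $f^\pm$. Suppose that
\[
Dg=\cL(g),\qquad\cL(g)^\pm:=(\pm\beta-g_0^\mp)\p_xg^\pm.
\]
Then $DX=g^\pm_{\neq}-(g_0^\pm\pm\beta)\p_xX$ for both signs, so $f$ solves \eqref{riem}. In other words, $\cT_\infty'(g)\cL(g)=\cX^0(\cT_\infty(g))$. A change of variables shows that the mean of $V=\cT_\infty(g)$ is given by
\begin{equation}\label{cas}
(V_1)_0=\frac{g_0^++g_0^-}2+\frac{\bigl((g^+_{\neq})^2-(g^-_{\neq})^2\bigr)_0}{2(2\beta+g_0^+-g_0^-)},\qquad
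(V_2)_0=\frac{g_0^+-g_0^-}{2\beta+g_0^+-g_0^-}.
\end{equation}
Let $\cT$ be the Taylor polynomial of $\cT_\infty$ of degree four. It is built from products, averages and $\p_x^{\pm1}$, and $\cT'(0)=I$. The expression $\cX^0(\cT(g))-\cT'(g)\cL(g)$ has only terms of degree at least five.

\subsection{A truncated system}
We use the sheared frequency $\eta=\xi+kt$, and $f_k(w)$ denotes the coefficient of $e^{ik(x-tw)}$ in $f$. For $j\in\mathbb Z$, \emph{block $j$} is the set
\[
|k|+|j|+|\eta-j\eta_*|\le K.
\]
Let $\Omega_K$ be the union of these blocks, and let $\chi$ now be its indicator. We solve the ordinary differential equation
\begin{equation}\label{ode}
Dg=\chi\cL(g)+F,\qquad F=\chi F,\qquad
\chi\cT'(g)F=\chi\bigl[\cX(\cT(g))-\cT'(g)\cL(g)\bigr].
\end{equation}
Fix a real Schwartz function $\phi\neq0$ with spectrum in $[-1,1]$. Write $g=g^\circ+r$, where
\[
g^\circ=\Bigl(2\e\phi(w)\sum_{i=1}^n\cos k_i(x-tw+\beta t),\ 0\Bigr),\qquad
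r^\pm(t_0)=2\e^2\delta^{1/2}\Lambda^{1-n}\phi(w)\cos\eta_*w.
\]

Divide $[t_0,T]$ at the times $\frac32t_1,\dots,\frac32t_{n-1}$ into intervals $I_1,\dots,I_n$. On $I_i$ we use the algebra norm
\[
\|f\|_i=\sum_k\|\sW_i\hat f_k\|_{L^1\cap L^2},\qquad
\sW_i=\min_j(e\Lambda^{n-i})^{|j|}e^{|k|+|\eta-j\eta_*|}.
\]
On block $j$ the minimum is attained at $j$, and $\sW_i\ge e^K$ outside $\Omega_K$. We make the bootstrap assumption
\begin{equation}\label{boot2}
\mathsf N_i(r):=\frac{\|r_{\neq}\|_i}{\Lambda\e}+\frac{\|r_0\|_i}{\e^2}\le\Lambda^3\delta^{1/2}\qquad\text{on }I_i.
\end{equation}
It implies $\|g\|_i\ls\e$ and $\|g_0\|_i\le\e^2$. On the range of $\chi$ we have $\chi\cT'(g)=I+O(K^C\e)$, so \eqref{ode} determines $F$.

Let $\mathsf d(t)$ be the supremum of $d$ over $\Omega_{16K}$. Summing over $(k,j)$ gives $\int\mathsf d\,dt\ls K^3\log T\le K^4$. All terms of degree at most four in $V=\cT(g)$ have spectrum in $\Omega_{16K}$, so
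\[
\|\mathcal N(V)\|_i\ls K^C(\e^2\mathsf d+\e^5).
\]
By \eqref{Gform}, the dissipative term in \eqref{V} is $O(K^2\s T^2\e)=O(K^2\delta\e/T)$. Its mean is smaller by a factor $\e$, because $U_0=O(\e^2)$.

Consequently $F=\sB g+O(K^C\delta\e)$ in $L^1_t$. Taking the mean of the last equation in \eqref{ode} and using \eqref{cas}, we get more precisely
\[
F_0^\pm=-\frac1{2\beta}\chi\bigl(g^+(\sB g)^+-g^-(\sB g)^-\bigr)_0+O(K^C\delta\e^2)\quad\text{in }L^1_t.
\]
The terms with $\sB g^\circ$ fit in these errors, as $\int_{t_0}^\infty t^{-2}dt=\delta$. So do the terms quadratic in $r$, by \eqref{boot2}. Thus, up to errors with $\int_{I_i}\mathsf N_i\,dt\ls K^C\delta$,
\begin{equation}\label{model}
\begin{aligned}
\p_tr_k&=(i\beta k\sJ+\sB)r_k-\chi(ik\,r_0^-g_k^\circ)\qquad(k\ne0),\\
\p_tr_0^\pm&=-\frac1{2\beta}\chi\sum_k(g^\circ_{-k})^+(\sB r)_k^+.
\end{aligned}
\end{equation}

For $k\in\{\pm k_1,\dots,\pm k_n\}$ and $jk>0$, call $\{|t-j\eta_*/k|\le T^{1/2}\}$ the \emph{window} of the mode $k$ in block $j$. For the modes $\pm k_i$, we switch off $\sB$ outside their own windows. In each block, we switch off the term $ikr_0^-g_k^\circ$ during all windows of that block. As $T^{-1/2}\le\delta$, these changes fit in the same error. We call the resulting linear system the \emph{model}. It preserves the blocks.

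\subsection{The echo chain}\

\step{Upper bound.}
Between windows, $r_0$ is constant and drives $r_{\neq}$ at the rate $O(\e)$. Since $\e^2T=\Lambda$, the model propagator is bounded in $\mathsf N_i$ there. During a window, $\int|\sB|dt\ls1$ at each frequency. So $r_{\neq}$ grows by a bounded factor, $r_0$ changes by $O(\e\|r_{\neq}\|_i)$, and the propagator is $O(\Lambda)$.

The windows of a block are centred at times in geometric progression of ratio two. Hence $I_i$ meets at most $\min\{|j|,2\}$ windows of block $j$. On the other hand, passing from $\sW_i$ to $\sW_{i+1}$ divides the norm of that block by $\Lambda^{|j|}$.

Initially $\mathsf N_1(r)\approx\delta^{1/2}$. Duhamel's formula and induction on $i$ give $\mathsf N_i(r)\ls\delta^{1/2}$ at the start of $I_i$, and $\mathsf N_i(r)\ls\Lambda^2\delta^{1/2}$ throughout $I_i$. This closes \eqref{boot2}. In the same way, the model solution $\tilde r$ with the same data satisfies
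\begin{equation}\label{close}
\mathsf N_n(r-\tilde r)(T)\ls K^C\delta.
\end{equation}

\step{Lower bound.}
The model solution lives in the blocks $\pm1$, and we follow block $1$. Its spectrum stays in $|\eta-\eta_*|\le2n+1$, so $\chi$ plays no role.

After removing the free oscillation, the $(+,+)$ entry of the propagator of $i\beta k\sJ+\sB$ across a window is $S_k+O(T^{-1/2})$. Here $S_k$ is a scattering coefficient that does not depend on $\eta$. Since $\int d^2ds=\pi$ and $\int|k\sv|ds\ls1/k$, we have $S_k=-1+O(1/k)$. Choose $k_*$ so that $|S_k-1|\ge1$ for all $k\ge k_*$.

At the start of its window, the mode $k=k_l$ has $\tilde r_k^-=0$ and
\begin{equation}\label{entry}
e^{-i\beta kt}\tilde r_k^+=-ik\e\phi\int\tilde r_0^-\,dt,
\end{equation}
where the integral is over the earlier times outside the windows. Inside the window we have $e^{-i\beta kt}(\sB\tilde r)_k^+=\p_t(e^{-i\beta kt}\tilde r_k^+)$. So, up to a relative error $o(1)$, the window changes $\tilde r_0^\pm$ by
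\[
\frac{ik}{2\beta}(S_k-1)\,\e^2\phi^2\int\tilde r_0^-\,dt.
\]
Each gap between windows has length $cT(1+o(1))$ for some fixed $c>0$. By induction, after $l$ windows,
\[
\tilde r_0^\pm=\e^2\delta^{1/2}\Lambda^{1-n+l}\bigl(c_l\phi^{2l+1}+o(1)\bigr)e^{i\eta_*w},
\]
where $c_l\neq0$ is independent of $\s$.

Take $l=n-1$ and apply \eqref{entry} to $k_n=k_*$. The propagator inside a window has a bounded inverse, so $\|\tilde r_{k_*}(T)\|\gtrsim\Lambda\e\delta^{1/2}$ in block $1$. At time $T$ we have $d\gtrsim1$ on the spectrum of this part. By \eqref{close} and $V=g+O(K^C\e^2)$, it follows that $\|da(T)\|\gtrsim\Lambda\e\delta^{1/2}$. Finally, $q_2=da_2$ and $\Pi_2=da_1-\tau_1d^2\p_x^{-1}a_2+O(\e^2)$. Hence
\begin{equation}\label{lower}
\|U_{\rm v}(T)\|\gtrsim\e\delta^{1/2}.
\end{equation}

\subsection{The exact solution}
By \eqref{ode},
\[
DV-\cX(V)=-\cT'(g)(1-\chi)\cL(g)+(1-\chi)\bigl[\cT'(g)(\cL(g)+F)-\cX(V)\bigr].
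\]
Put $(a^*,\varpi^*)=\chi(a,\varpi)$. Since $\sW_i\ge e^K$ outside $\Omega_K$, this is an approximate solution with parameters $(C\e,2T,e^{-K/3})$. Indeed, the exponential weights give (A2) and (A3), and the second case of (A4) holds by \eqref{cas}. Using \eqref{V}, \eqref{R2} and the time derivative of \eqref{R2}, in the algebra with weight $\sW_i^{1/2}$, we find $\se\ls\e\mathsf d+\e^2$. Hence $G\le e^{C\Lambda}$, and $e^{-K/3}\le\s^{M_0}G^{-3}$ because $K=\Lambda^2$.

As initial data we take the untruncated $U(t_0)$, which satisfies \eqref{R1} and \eqref{R2} exactly. At $t_0$ we have $g_0^+=g_0^-$, so $(a_2)_0=0$ by \eqref{cas}. Thus $\theta=\p_x^{-1}q_2$ satisfies $\p_w\theta=-q_1$. The formulas of Section~\ref{s2} then define smooth divergence-free fields $\bv$ and $\bH$, with $\varphi=w$.

Since $\Lambda^{1-n}T^N\le1$, any fixed number of $x$-derivatives of $g(t_0)$ is $O(\e t_0^N)$ in $H^N$, and $\e t_0^N\ll1$. The algebra property of $H^N$ and the chain rule give
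\[
\|z(t_0)\|_{H^N}\ls\e t_0^N\le\s^{1/6-(N+1)\vartheta_1}.
\]
By Proposition~\ref{comp}, the exact solution exists on $[t_0,T]$ and stays within $e^{-K/6}$ of $U^*$. By \eqref{lower},
\[
\|z^2(T)\|\gtrsim\e\delta^{1/2}\ge\s^{1/6+\vartheta_1}.
\]
Shift time by $t_0$ and put $t_*=T-t_0$. For small $\vartheta_1$ this proves Theorem~\ref{thm2}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BGM} J. Bedrossian, P. Germain, N. Masmoudi, On the stability threshold for the 3D Couette flow in Sobolev regularity, \emph{Ann. of Math.} 185 (2017).
\bibitem{BM} J. Bedrossian, N. Masmoudi, Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations, \emph{Publ. Math. IH\'ES} 122 (2015).
\bibitem{BVW} J. Bedrossian, V. Vicol, F. Wang, The Sobolev stability threshold for 2D shear flows near Couette, \emph{J. Nonlinear Sci.} 28 (2018).
\bibitem{BG} F. P. Bretherton, C. J. R. Garrett, Wavetrains in inhomogeneous moving media, \emph{Proc. Roy. Soc. A} 302 (1968).
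\bibitem{DM} Y. Deng, N. Masmoudi, Long-time instability of the Couette flow in low Gevrey spaces, \emph{Comm. Pure Appl. Math.} 76 (2023).
\bibitem{D} M. Dolce, Stability threshold of the 2D Couette flow in a homogeneous magnetic field using symmetric variables, \emph{Comm. Math. Phys.} 405 (2024).
\bibitem{G} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000).
\bibitem{JRW} J. Jin, X. Ren, D. Wei, Stability threshold of Couette flow for 2D MHD equations in the Sobolev space, \emph{Nonlinearity} 38 (2025).
\bibitem{K1} N. Knobel, Sobolev stability for the 2D MHD equations in the non-resistive limit, \emph{Nonlinearity} 38 (2025), 085019.
\bibitem{K2} N. Knobel, Suppression of fluid echoes and Sobolev stability threshold for 2D dissipative fluid equations around Couette flow, arXiv:2505.23391.
\bibitem{K3} N. Knobel, Ideal magnetohydrodynamics around Couette flow: long time stability and vorticity--current instability, \emph{Nonlinear Anal.} 262 (2026), 113937.
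\bibitem{KZ} N. Knobel, C. Zillinger, On the Sobolev stability threshold for the 2D MHD equations with horizontal magnetic dissipation, \emph{J. Nonlinear Sci.} 35 (2025).
\bibitem{LWZ} T. Liang, J. Wu, X. Zhai, Linear growth and nonlinear stability of two-dimensional MHD Couette flow with vertical dissipation, arXiv:2609.04584.
\bibitem{MZ} N. Masmoudi, W. Zhao, Stability threshold of the 2D Couette flow in Sobolev spaces, arXiv:1908.11042.
\bibitem{WZ} F. Wang, Z. Zhang, The stability threshold for 2D MHD equations around Couette with general viscosity and magnetic resistivity, arXiv:2410.20404.
\bibitem{WYZ} J. Wu, T. Yu, N. Zhu, Stability threshold of Couette flow for two-dimensional MHD equations on the infinite channel, arXiv:2611.20571.
\end{thebibliography}
\end{document}
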